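\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of nonlocal gradient potential estimates]{A short proof of the gradient potential estimates for nonlinear nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise gradient potential estimates of Diening, Kim, Lee and Nowak for nonlinear nonlocal equations of order $2s>1$ with measure data. The estimates are obtained in their original form, on the whole space and for SOLA in bounded domains, with constants that stay bounded as $s\to1$. The only regularity result that we quote is the De Giorgi--Nash--Moser estimate for linear equations with measurable coefficients. We apply it to difference quotients whose step is a fixed fraction of the radius. Neither gradient regularity for the homogeneous equation nor higher differentiability is needed.
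\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Let $n\ge2$ and $s\in(1/2,1)$, and let $\cM(\R^n)$ be the space of finite signed Radon measures on $\R^n$. For $\mu\in\cM(\R^n)$ we consider the equation
\begin{equation}\label{eq:main}
\cL u=\mu\quad\text{in }\Omega\subset\R^n,
\end{equation}
where
\[
\cL u(x)=(1-s)\,\mathrm{P.V.}\int_{\R^n}\Phi\left(\frac{u(x)-u(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}.
\]
The following hypothesis is in force throughout.

\begin{assumption}\label{assump}
The function $\Phi:\R\to\R$ is odd, and there is $\Lambda\ge1$ such that
\[
\Lambda^{-1}\le\frac{\Phi(t)-\Phi(t')}{t-t'}\le\Lambda\qquad\text{whenever }t\ne t'.
\]
\end{assumption}

For second-order quasilinear equations, pointwise bounds in terms of potentials of the data are due to Kilpel\"ainen and Mal\'y \cite{KM94} for the solution and to Mingione \cite{Min11} for its gradient; see also \cite{DM11}. In the nonlocal case, Kuusi, Mingione and Sire \cite{KMS15} estimated the solution, and Kuusi, Nowak and Sire \cite{KNS22} estimated the gradient for linear equations with H\"older coefficients. Diening, Kim, Lee and Nowak \cite{DKLN} then showed that gradients of solutions to \eqref{eq:main} are bounded by the Riesz potential
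\[
I^{|\mu|}_{2s-1}(x_0):=\int_{\R^n}\frac{d|\mu|(y)}{|x_0-y|^{n-2s+1}},
\]
just as for the fractional Laplacian. The purpose of this note is to give a short proof of their result. On the whole space it reads as follows.

\begin{theorem}[Gradient potential estimates in $\R^n$]\label{thm:Rn}
Let $1/2<s_0\le s<1$ and $\mu\in\cM(\R^n)$, and let $u\in W^{s,2}(\R^n)$ be a weak solution of \eqref{eq:main} in $\R^n$. Then $u\in W^{1,1}_{\loc}(\R^n)$, and there is $c=c(n,s_0,\Lambda)$ such that
\[
|\nabla u(x_0)|\le c\,I^{|\mu|}_{2s-1}(x_0)
\]
at every Lebesgue point $x_0$ of $\nabla u$, hence almost everywhere.
\end{theorem}

\subsection{Setting and further main results}
We keep the notation of \cite{DKLN}. The space $L^1_{2s}(\R^n)$ consists of all $u$ with $(1+|\cdot|)^{-n-2s}u\in L^1(\R^n)$. For such $u$ and a ball $B=B_R(x_0)$, the tail and the nonlocal excess are
\begin{align*}
\Tail(u;B)&:=(1-s)R^{2s}\int_{\R^n\setminus B}\frac{|u(y)|}{|y-x_0|^{n+2s}}\,dy,\\
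E(u;B)&:=\fint_B|u-(u)_B|\,dy+\Tail(u-(u)_B;B),
\end{align*}
where $(u)_B=\fint_Bu\,dy$ is the mean value. The truncated Riesz potential is
\[
I^{|\mu|}_{2s-1}(x_0,R):=\int_0^R\frac{|\mu|(B_t(x_0))}{t^{n-2s+1}}\frac{dt}{t}.
\]

\begin{definition}[Weak solutions]
A function $u\in W^{s,2}(\R^n)$ is a weak solution of \eqref{eq:main} if for all $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:weak}
(1-s)\int_{\R^n}\int_{\R^n}\Phi\left(\frac{u(x)-u(y)}{|x-y|^s}\right)\frac{\psi(x)-\psi(y)}{|x-y|^{n+s}}\,dx\,dy=\int_\Omega\psi\,d\mu.
\end{equation}
\end{definition}

General measures call for the solutions obtained as limits of approximations that were introduced in \cite{KMS15}.

\begin{definition}[SOLA]\label{def:sola}
Let $\Omega$ be a bounded domain, $\mu\in\cM(\R^n)$ and $g\in W^{s,2}_{\loc}(\R^n)\cap L^1_{2s}(\R^n)$. Suppose that $u\in W^{\sigma,q}(\Omega)$ for all $\sigma\in(0,s)$ and $q\in[1,\frac{n}{n-s})$, that $u=g$ a.e.\ outside $\Omega$, and that \eqref{eq:weak} holds. We call $u$ a SOLA of \eqref{eq:main} with exterior datum $g$ if there are $\mu_m,g_m\in C_c^\infty(\R^n)$ and weak solutions $u_m\in W^{s,2}(\R^n)$ of $\cL u_m=\mu_m$ in $\Omega$, with $u_m=g_m$ a.e.\ outside $\Omega$, such that
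\begin{enumerate}
\item[(a)] $u_m\to u$ a.e.\ and in $L^q_{\loc}(\R^n)$;
\item[(b)] $\mu_m\to\mu$ weakly as measures in $\Omega$, and $\limsup_m|\mu_m|(B)\le|\mu|(\overline B)$ for every ball $B$;
\item[(c)] $g_m\to g$ in $W^{s,2}(B)$ and $\Tail(g_m-g;B)\to0$ for every ball $B$.
\end{enumerate}
\end{definition}

\begin{theorem}[Gradient potential estimates in bounded domains]\label{thm:dom}
Let $1/2<s_0\le s<1$, and let $\Omega$, $\mu$, $g$ and the SOLA $u$ be as in Definition \ref{def:sola}. Then $u\in W^{1,1}_{\loc}(\Omega)$, and there is $c=c(n,s_0,\Lambda)$ such that
\begin{equation}\label{eq:pot}
|\nabla u(x_0)|\le c\,E(u/R;B_R(x_0))+c\,I^{|\mu|}_{2s-1}(x_0,R)
\end{equation}
whenever $x_0$ is a Lebesgue point of $\nabla u$ and $B_R(x_0)\subset\Omega$.
\end{theorem}

These are Theorems 1.2 and 1.13 of \cite{DKLN}, including the factor $1-s$ in the tail and the uniformity of the constants as $s\to1$.

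\subsection{Related results}
The proof in \cite{DKLN} passes through two other theorems. The first is $C^{1,\alpha}$ regularity for $\cL v=0$, which is proved by a bootstrap with a localization at each step. The second is the higher differentiability of $\nabla u$ under measure data. Coverings and interpolation then lead to oscillation decay and comparison estimates for gradients, and these are iterated. The two intermediate theorems are of independent interest, and we neither use nor reprove them. Parabolic counterparts are given in \cite{DKLNpar}.

A second method, used in \cite{KNS22}, is to approximate $u$ by affine functions. It was recently applied to fully nonlinear nonlocal equations by Zhang, Ma and Zhang \cite{ZMZ26} and to the fractional $p$-Laplacian with $p>2$ by Li and Zhang \cite{LZ26a,LZ26b}. It requires a first-order decay estimate for the homogeneous equation that is uniform in the slope of the affine function. In \cite{LZ26a,LZ26b} this is derived from a $C^{1,\alpha}$ theorem and a Schauder estimate. The argument below has no such step, and it never solves a nonlinear comparison problem.

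Several of our ingredients are known. Linearizing \eqref{eq:main} by difference quotients goes back to Caffarelli, Chan and Vasseur \cite{CCV11}, and oscillation decay for quotients of homogeneous solutions appears in \cite[Section 3]{DKLN}. Balls whose radius is tied to the step, typically of size $|h|^\beta$, are used in \cite{KrM05,Min07,KNS22,DKLN}. Lemma \ref{lem:comp} is the truncation argument of Boccardo and Gallou\"et \cite{BG89}. Together with Lemma \ref{lem:decay}, it is a linear variant of estimates in \cite{KMS15}. The identity \eqref{eq:avg} below underlies Marchaud's inequality and \cite[Lemma 5.6]{CC95}. We sum the excess over scales as in \cite{DM11}, and we obtain the weak gradient from a dominated family of approximations much as in \cite{LZ26a}. What we believe to be new is the simultaneous reduction of step and radius in Proposition \ref{prop:main}, by absorbing the estimate of Lemma \ref{lem:shift}.

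\subsection{Approach}
Write $\delta_hu=u(\cdot+h)-u$ and $D_hu=\delta_hu/|h|$. The quotient $D_hu$ solves a linear equation with measurable coefficients and right-hand side $\delta_h\mu/|h|$. The factor $1/|h|$ prevents us from letting $h\to0$ in a fixed ball. However, if $|h|$ is a fixed fraction of the radius $r$, then the data produce an error of order $r^{2s-1-n}|\mu|(B_r)$, which is the quantity summed by the Riesz potential. We therefore shrink the step and the radius together.

\textbf{Step 1:} \emph{Reducing the radius.} For a fixed step, the linear theory shows that the excess of the quotient gains a factor $c\theta^\alpha$ when $r$ is replaced by $\theta r$, up to the error just described.

\textbf{Step 2:} \emph{Reducing the step.} For every positive integer $N$,
\begin{equation}\label{eq:avg}
D_{Nh}u=\frac1N\sum_{l=0}^{N-1}(D_hu)(\cdot+lh).
\end{equation}
Thus $D_{Nh}u-D_hu$ is controlled by the effect of translations on $D_hu$. If $N|h|\le\theta r$, the linear theory bounds this by $c\theta^\alpha$ times the excess of $D_hu$ itself, plus an error. For small $\theta$ the first term can be absorbed. This requires the same norm on both sides, so we work with weights that satisfy $\omega_r*\omega_r\le c\,\omega_r$. These weights also take care of the tails.

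\textbf{Step 3:} \emph{Summation.} The two steps give a recursion whose sum bounds the mean values of the quotients at all scales. The bound involves no derivatives of $u$, so it passes to SOLA. It yields both the existence of $\nabla u$ and \eqref{eq:pot}.

\subsection{Outline}
Section \ref{sec:2} introduces the weights and recalls the De Giorgi--Nash--Moser estimate. Section \ref{sec:3} contains the linear estimates for Steps 1 and 2. The nonlinear equation enters only in Section \ref{sec:4}, where the theorems are proved.

\section{Preliminaries}\label{sec:2}

\subsection{Some notation}
From now on $1/2<s_0\le s<1$. The letter $c$ stands for positive constants that depend only on $n$, $s_0$ and $\Lambda$, and $B_r:=B_r(0)$. A \emph{coefficient} is a measurable function $a$ on $\R^n\times\R^n$ with $a(x,y)=a(y,x)$ and $\Lambda^{-1}\le a\le\Lambda$. We set
\[
\cE_a(w,\psi):=(1-s)\int_{\R^n}\int_{\R^n}a(x,y)\frac{(w(x)-w(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}\,dx\,dy.
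\]
We say that $L_aw=\nu$ in an open set $U$ if $\cE_a(w,\psi)=\int\psi\,d\nu$ for all $\psi\in C_c^\infty(U)$. Here $\nu\in\cM(\R^n)$, and $w$ belongs to $W^{s,2}(\R^n)$ up to an additive constant.

\subsection{Some elementary estimates}
For $r>0$ let
\[
\omega_r(y):=\frac{r^{2s}}{(r+|y|)^{n+2s}}.
\]
Clearly $\int\omega_r\,dy\le c$ and $\omega_r\le r^{-n}$, while $r^{-n}\le c\,\omega_r$ on $B_{2r}$. Moreover,
\begin{align}
\omega_r(y)&\le c\,\omega_r(z)&&\text{if }|y-z|\le r,\label{eq:w1}\\
\omega_r(y)&\le c\,(r/\rho)^{2s}\omega_\rho(y)&&\text{if }|y|\ge\rho/8,\label{eq:w2}\\
\omega_r*\omega_r&\le c\,\omega_r&&\text{in }\R^n.\label{eq:w3}
\end{align}
The first two bounds are immediate. For the third, one of $|x|$ and $|y-x|$ is at least $|y|/2$. Hence $\omega_r(x)\omega_r(y-x)\le c\,\omega_r(y)(\omega_r(x)+\omega_r(y-x))$, and we integrate in $x$.

We shall normalize the ball in \eqref{eq:pot} to be $B_1$. To keep track of the factor $1-s$ in the tail, let $\chi:=1$ in $B_{1/2}$ and $\chi:=1-s$ elsewhere. We define a weighted norm and a weighted excess by
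\[
\|f\|_{x,r}:=\int_{\R^n}|f(y)|\,\omega_r(y-x)\chi(y)\,dy,\qquad
\Exc(f;x,r):=\inf_{b\in\R}\|f-b\|_{x,r}.
\]
Since $\chi\ge1-s$ everywhere and $\chi=1$ in $B_{1/2}$, we have
\begin{equation}\label{eq:lower}
\fint_{B_{2r}(x)}|f|\,dy+\Tail(f;B_r(x))\le c\,\|f\|_{x,r}\qquad\text{if }B_{2r}(x)\subset B_{1/2}.
\end{equation}
In the other direction, let $|z|\le1/2$ and $|y|\ge1$. Then $\chi(y-z)=1-s$ and $\omega_1(y-z)\le c|y|^{-n-2s}$. Therefore $\|u(\cdot+z)-(u)_{B_1}\|_{0,1}\le c\,E(u;B_1)$, which implies
\begin{equation}\label{eq:upper}
\|(\delta_hu)(\cdot+k)\|_{0,1}\le c\,E(u;B_1)\qquad\text{if }|h|,|k|\le1/4.
\end{equation}

\subsection{An embedding result}
We need a Sobolev inequality whose constant does not degenerate as $s\to1$, even if $n=2$.

\begin{lemma}\label{lem:sob}
Let $p=\frac{2n}{n-1}$. If $\psi\in W^{s,2}(\R^n)$ vanishes outside $B_1$, then $\|\psi\|_{L^p}^2\le c\,\cE_a(\psi,\psi)$ for every coefficient $a$.
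\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$ we have $|\xi|\le\varepsilon+\varepsilon^{-1}|\xi|^{2s}$. The Sobolev inequality of order $1/2$ therefore gives
\[
\|\psi\|_{L^p}^2\le c\int|\xi||\hat\psi|^2\,d\xi\le c\varepsilon\|\psi\|_{L^2}^2+c\varepsilon^{-1}\int|\xi|^{2s}|\hat\psi|^2\,d\xi.
\]
Since $\|\psi\|_{L^2}\le c\|\psi\|_{L^p}$, the first term is absorbed for small $\varepsilon=\varepsilon(n)$. The last integral is at most $c\,\cE_a(\psi,\psi)$ by Plancherel's theorem, because
\[
|\xi|^{2s}\le c(1-s)\int_{|z|\le1/|\xi|}\frac{|e^{i\xi\cdot z}-1|^2}{|z|^{n+2s}}\,dz.\qedhere
\]
\end{proof}

\subsection{The De Giorgi--Nash--Moser estimate}
The next theorem is the only regularity result that we take from the literature. Estimates of this kind go back to \cite{Kas09,DKP16}.

\begin{theorem}[Local boundedness and H\"older continuity]\label{thm:DG}
There is $\alpha=\alpha(n,s_0,\Lambda)\in(0,1/2]$ with the following property. If $a$ is a coefficient and $L_av=0$ in $B_{8r}(z)$, then $v$ is continuous in this ball and
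\begin{align}
\|v\|_{L^\infty(B_r(z))}&\le c\Big(\fint_{B_{2r}(z)}v^2\,dy\Big)^{1/2}+c\Tail(v;B_r(z)),\label{eq:DG1}\\
r^\alpha[v]_{C^{0,\alpha}(B_r(z))}&\le c\,\|v\|_{L^\infty(B_{2r}(z))}+c\Tail(v;B_{2r}(z)).\label{eq:DG2}
\end{align}
\end{theorem}

See \cite[Theorem 6.2 and Section 8]{Coz17} for \eqref{eq:DG1} and \cite[Theorem 2.4]{Coz17} for \eqref{eq:DG2}, and also \cite[Theorem 1.2]{CKW22}.

In \cite{Coz17}, the uniformity of \eqref{eq:DG1} as $s\to1$ is stated for $n\ge3$. The case $n=2$ follows by adding a variable. Extend $v$ and $a$ to $\R^3$ independently of the last coordinates, and note that
\[
\int_\R(|x-y|^2+t^2)^{-\frac{3+2s}{2}}\,dt=\kappa_s|x-y|^{-2-2s}\qquad\text{with }\kappa_s\le c.
\]
The extension of $v$ thus has finite tails and finite energy over $B\times\R^3$ for each ball $B\subset\R^3$, as required in \cite{Coz17}. Testing it with $\Psi\in C_c^\infty(B_{8r}(z)\times\R)$ gives $\kappa_s\cE_a(v,\int\Psi(\cdot,t)\,dt)=0$, so it is a solution. Finally, the right-hand side of \eqref{eq:DG1} for the extension is at most $c$ times the one for $v$.

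A standard argument lowers the exponent in \eqref{eq:DG1} from $2$ to $1$.

\begin{corollary}\label{cor:DG}
Let $L_av=0$ in $B_\rho(x)$ and $H:=\fint_{B_\rho(x)}|v|\,dy+\Tail(v;B_\rho(x))$. Then
\[
\|v\|_{L^\infty(B_{\rho/4}(x))}+\rho^\alpha[v]_{C^{0,\alpha}(B_{\rho/8}(x))}\le cH.
\]
\end{corollary}

\begin{proof}
By scaling, let $B_\rho(x)=B_1$. The number $S:=\sup_{z\in B_{1/2}}(\frac12-|z|)^n|v(z)|$ is finite. Given $z\in B_{1/2}$, let $8r=\frac12-|z|$. Then $|v|\le Sr^{-n}$ in $B_{2r}(z)$, and so
\[
\fint_{B_{2r}(z)}v^2\,dy\le cr^{-2n}SH,\qquad\Tail(v;B_r(z))\le cr^{-n}H.
\]
Now \eqref{eq:DG1} yields $S\le c(SH)^{1/2}+cH$, whence $S\le cH$. This bounds $v$ in $B_{1/4}$. It remains to apply \eqref{eq:DG2} with $z=0$ and $r=1/8$.
\end{proof}

\section{Oscillation decay for linear equations}\label{sec:3}
In this section $a$ is a coefficient, $w\in W^{s,2}(\R^n)$ and $\nu\in\cM(\R^n)$. We begin by comparing $w$ with a solution of the homogeneous linear equation.

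\begin{lemma}[Comparison]\label{lem:comp}
If $L_aw=\nu$ in $B_{2\rho}(x)$, then there is $v\in W^{s,2}(\R^n)$ such that $L_av=0$ in $B_\rho(x)$ and
\[
\|w-v\|_{L^1(\R^n)}\le c\rho^{2s}|\nu|(B_{2\rho}(x)).
\]
\end{lemma}

\begin{proof}
By scaling, let $B_\rho(x)=B_1$. Let $V$ be the space of functions in $W^{s,2}(\R^n)$ that vanish outside $B_1$. By Lemma \ref{lem:sob}, it is a Hilbert space with inner product $\cE_a$. Choose $\zeta\in V$ with $\cE_a(\zeta,\psi)=\cE_a(w,\psi)$ for all $\psi\in V$. Then $v:=w-\zeta$ satisfies $L_av=0$ in $B_1$.

For $t>0$ let $\psi:=\max\{-t,\min\{\zeta,t\}\}\in V$. Its mollifications lie in $C_c^\infty(B_2)$, are bounded by $t$ and converge to $\psi$ in $W^{s,2}(\R^n)$. Hence $\cE_a(w,\psi)\le t|\nu|(B_2)$. Truncation is nondecreasing and $1$-Lipschitz, so $\cE_a(\psi,\psi)\le\cE_a(\zeta,\psi)$. With Lemma \ref{lem:sob} we find
\[
t^2|\{|\zeta|>t\}|^{\frac{n-1}{n}}\le c\,\cE_a(\psi,\psi)\le c\,\cE_a(w,\psi)\le ct|\nu|(B_2).
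\]
Thus $|\{|\zeta|>t\}|\le\min\{|B_1|,(c|\nu|(B_2)/t)^{n/(n-1)}\}$, and integration in $t$ gives $\|\zeta\|_{L^1}\le c|\nu|(B_2)$.
\end{proof}

In the next two lemmas, the constants do not depend on $\theta$ or $\rho$.

\begin{lemma}[Excess decay]\label{lem:decay}
Let $L_aw=\nu$ in $B_{1/2}$ and $\theta,\rho\in(0,1/16]$. Then for every $x\in B_{3/8}$,
\[
\Exc(w;x,\theta\rho)\le c\theta^\alpha\Exc(w;x,\rho)+c\theta^{-n}\rho^{2s}\int_{B_{1/2}}\omega_\rho(y-x)\,d|\nu|(y).
\]
\end{lemma}

\begin{proof}
Note that $B_{2\rho}(x)\subset B_{1/2}$, and take $v$ from Lemma \ref{lem:comp}. Fix $b\in\R$, and put $r:=\theta\rho$ and $H:=\|v-b\|_{x,\rho}$. By Corollary \ref{cor:DG} for $v-b$ and by \eqref{eq:lower},
\[
|v(x)-b|\le cH,\qquad|v(y)-v(x)|\le cH\left(\frac{|y-x|}{\rho}\right)^\alpha\quad\text{for }y\in B_{\rho/8}(x).
\]
We split the integral at $|y-x|=\rho/8$ and use \eqref{eq:w2} outside. Since $2s-\alpha\ge1/2$,
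\[
\|v-v(x)\|_{x,r}\le cH\int_{\R^n}\left(\frac{|z|}{\rho}\right)^\alpha\omega_r(z)\,dz+c\theta^{2s}\|v-v(x)\|_{x,\rho}\le c\theta^\alpha H.
\]
Both $\omega_r$ and $\omega_\rho$ are bounded by $r^{-n}$. Returning from $v$ to $w$, we get
\[
\|w-v(x)\|_{x,r}\le c\theta^\alpha\|w-b\|_{x,\rho}+cr^{-n}\|w-v\|_{L^1(\R^n)}.
\]
We conclude by taking the infimum over $b$, using Lemma \ref{lem:comp} and recalling that $\rho^{-n}\le c\,\omega_\rho$ on $B_{2\rho}$.
\end{proof}

Averaging this estimate over the center $x$ shows that a short translation changes $w$ by only a small multiple of its excess. The same norm appears on both sides.

\begin{lemma}[Translations]\label{lem:shift}
Let $L_aw=\nu$ in $B_{1/2}$ and $\theta,\rho\in(0,1/16]$. Then for every $k\in\R^n$ with $|k|\le\theta\rho$,
\[
\|\delta_kw\|_{0,\rho}\le c\theta^\alpha\Exc(w;0,\rho)+c\theta^{-n}\rho^{2s}\int_{B_{1/2}}\omega_\rho\,d|\nu|+c\rho^{2s}\|\delta_kw\|_{0,1}.
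\]
\end{lemma}

\begin{proof}
By \eqref{eq:w2}, the part of $\|\delta_kw\|_{0,\rho}$ that comes from $\R^n\setminus B_{1/4}$ is at most $c\rho^{2s}\|\delta_kw\|_{0,1}$. To treat the remaining part, put $r:=\theta\rho$. By \eqref{eq:w1} we have $\omega_\rho(y)\le c\fint_{B_r(y)}\omega_\rho\,dx$, so Fubini's theorem gives
\begin{equation}\label{eq:fub}
\int_{B_{1/4}}|\delta_kw|\,\omega_\rho\,dy\le c\int_{B_{3/8}}\Big(\fint_{B_r(x)}|\delta_kw|\,dy\Big)\omega_\rho(x)\,dx.
\end{equation}
Let $x\in B_{3/8}$. Since $\delta_k$ annihilates constants and $|k|\le r$, \eqref{eq:lower} shows that the inner mean is at most $c\Exc(w;x,r)$. By Lemma \ref{lem:decay}, for every $b\in\R$,
\[
\fint_{B_r(x)}|\delta_kw|\,dy\le c\theta^\alpha\int_{\R^n}|w(y)-b|\,\omega_\rho(y-x)\chi(y)\,dy+c\theta^{-n}\rho^{2s}\int_{B_{1/2}}\omega_\rho(y-x)\,d|\nu|(y).
\]
We insert this in \eqref{eq:fub}, with the same $b$ for all $x$, and integrate in $x$ first. By \eqref{eq:w3},
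\[
\int_{B_{1/4}}|\delta_kw|\,\omega_\rho\,dy\le c\theta^\alpha\|w-b\|_{0,\rho}+c\theta^{-n}\rho^{2s}\int_{B_{1/2}}\omega_\rho\,d|\nu|.
\]
Taking the infimum over $b$ finishes the proof.
\end{proof}

\section{Potential estimates at the gradient level}\label{sec:4}
We first record the linear equation for the differences of a solution.

\begin{lemma}[Linearization]\label{lem:lin}
Let $u\in W^{s,2}(\R^n)$ be a weak solution of $\cL u=\mu$ in $B_1$, let $|h|\le1/4$, and set $\mu_h(A):=\mu(A+h)$. Then there is a coefficient $a$ such that $L_a(\delta_hu)=\mu_h-\mu$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
For $x\ne y$ let $P(x,y):=(u(x)-u(y))/|x-y|^s$ and $Q(x,y):=P(x+h,y+h)$. Define
\[
a:=\frac{\Phi(Q)-\Phi(P)}{Q-P}\quad\text{where }Q\ne P,\qquad a:=1\quad\text{elsewhere}.
\]
By Assumption \ref{assump} we have $\Lambda^{-1}\le a\le\Lambda$. The function $a$ is symmetric because $\Phi$ is odd and $P,Q$ are antisymmetric. For $\psi\in C_c^\infty(B_{1/2})$, subtract \eqref{eq:weak} for $\psi$ from \eqref{eq:weak} for $\psi(\cdot-h)$. After a change of variables, this reads $\cE_a(\delta_hu,\psi)=\int\psi\,d(\mu_h-\mu)$.
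\end{proof}

The following proposition is the core of the proof.

\begin{proposition}[Potential estimate for difference quotients]\label{prop:main}
There is $\theta=\theta(n,s_0,\Lambda)\in(0,1/16]$ with the following property. Let $u\in W^{s,2}(\R^n)$ be a weak solution of $\cL u=\mu$ in $B_R(x_0)$. Then for every unit vector $e$ and every $r=\theta^jR$ with $j\in\{1,2,\dots\}$,
\begin{equation}\label{eq:quot}
\Big|\fint_{B_r(x_0)}D_{\theta re}u\,dy\Big|\le c\,E(u/R;B_R(x_0))+c\int_r^R\frac{|\mu|(B_t(x_0))}{t^{n-2s+1}}\frac{dt}{t}.
\end{equation}
\end{proposition}

\begin{proof}
The function $R^{-s}u(x_0+R\,\cdot)$ solves the equation in $B_1$ with the measure $A\mapsto R^{s-n}\mu(x_0+RA)$. This substitution multiplies each term of \eqref{eq:quot} by $R^{1-s}$, so we may assume that $B_R(x_0)=B_1$. Let $\theta=1/N$ with an integer $N\ge16$ to be chosen. For $i\ge1$ set
\[
r_i:=\theta^i,\qquad w_i:=D_{r_{i+1}e}u,
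\]
and consider the finite quantities
\begin{gather*}
X_i:=\Exc(w_i;0,r_i),\qquad Y_i:=\|w_{i+1}-w_i\|_{0,r_i},\\
M_i:=r_i^{2s-1}\Big(E(u;B_1)+\int_{B_{3/4}}\omega_{r_i}\,d|\mu|\Big).
\end{gather*}

\textbf{The recursion.} Fix $i\ge1$ and put $h:=r_{i+2}e$, so that $w_{i+1}=D_hu$ and $w_i=D_{Nh}u$. By \eqref{eq:avg},
\begin{equation}\label{eq:Y}
w_i-w_{i+1}=\frac1N\sum_{l=0}^{N-1}\delta_{lh}w_{i+1},\qquad\text{where }|lh|\le\theta r_i.
\end{equation}
By Lemma \ref{lem:lin}, $L_aw_{i+1}=\nu:=(\mu_h-\mu)/|h|$ in $B_{1/2}$ for some coefficient $a$. Since $|h|=\theta^2r_i$, it follows from \eqref{eq:w1} and \eqref{eq:upper} that for $0\le l<N$,
\[
r_i^{2s}\int_{B_{1/2}}\omega_{r_i}\,d|\nu|+r_i^{2s}\|\delta_{lh}w_{i+1}\|_{0,1}\le c\theta^{-2}M_i.
\]
We apply both linear estimates to $w_{i+1}$ with $\rho=r_i$. Lemma \ref{lem:decay} with $x=0$ bounds $X_{i+1}$, and Lemma \ref{lem:shift} with \eqref{eq:Y} bounds $Y_i$. Adding them gives
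\[
X_{i+1}+Y_i\le c_0\theta^\alpha\Exc(w_{i+1};0,r_i)+c\theta^{-n-2}M_i,
\]
where $c_0=c_0(n,s_0,\Lambda)$ does not depend on $\theta$. By the triangle inequality, $\Exc(w_{i+1};0,r_i)\le X_i+Y_i$. We now fix $N$ so large that $c_0\theta^\alpha\le1/2$. From here on, powers of $\theta$ are included in $c$, and we have
\[
X_{i+1}+Y_i\le\tfrac12(X_i+Y_i)+cM_i.
\]
Summing over $i=1,\dots,j$ and absorbing, we obtain
\begin{equation}\label{eq:sum}
\sum_{i=1}^j(X_i+Y_i)\le2X_1+c\sum_{i=1}^jM_i.
\end{equation}

\textbf{The mean values.} By \eqref{eq:lower}, for every $b\in\R$,
\[
|(w_{i+1})_{B_{r_{i+1}}}-(w_i)_{B_{r_i}}|\le c\|w_{i+1}-b\|_{0,r_i}+c\|w_i-b\|_{0,r_i}\le cY_i+c\|w_i-b\|_{0,r_i}.
\]
The left-hand side is therefore at most $c(X_i+Y_i)$. At the first scale, \eqref{eq:lower}, the bound $\omega_\theta\le\theta^{-n}\omega_1$ and \eqref{eq:upper} give
\[
X_1+|(w_1)_{B_{r_1}}|\le c\|w_1\|_{0,1}\le c\,E(u;B_1).
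\]
Telescoping and using \eqref{eq:sum}, we arrive at
\begin{equation}\label{eq:means}
|(w_j)_{B_{r_j}}|\le c\,E(u;B_1)+c\sum_{i=1}^jM_i.
\end{equation}

\textbf{The data.} Since $s\ge s_0>1/2$, we have $\sum_ir_i^{2s-1}\le c$. Let $y\in B_{3/4}$ and $\tau:=\max\{|y|,r_j\}\le3/4$. If $i\le j$ and $r_i<\tau$, then $\tau=|y|$. Consequently
\[
\sum_{i=1}^jr_i^{2s-1}\omega_{r_i}(y)\le\sum_{r_i\ge\tau}r_i^{2s-1-n}+\sum_{r_i<\tau}\frac{r_i^{4s-1}}{\tau^{n+2s}}\le c\tau^{2s-1-n}\le c\int_\tau^1\frac{1}{t^{n-2s+1}}\frac{dt}{t},
\]
where we summed two geometric series using $n+1-2s\ge1$ and $4s-1\ge1$. Integration with respect to $|\mu|$ and Fubini's theorem give
\[
\sum_{i=1}^jM_i\le c\,E(u;B_1)+c\int_{r_j}^1\frac{|\mu|(B_t)}{t^{n-2s+1}}\frac{dt}{t}.
\]
Together with \eqref{eq:means}, this is \eqref{eq:quot}.
\end{proof}

The passage from quotients to the gradient does not use the equation.

\begin{lemma}\label{lem:grad}
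Let $\Omega\subset\R^n$ be open, $u\in L^1_{2s}(\R^n)$ and $\mu\in\cM(\R^n)$. Suppose that \eqref{eq:quot} holds for all balls $B_R(x_0)\subset\Omega$, all unit vectors $e$ and all $r=\theta^jR$ with $j\ge1$. Then $u\in W^{1,1}_{\loc}(\Omega)$, and \eqref{eq:pot} holds whenever $x_0$ is a Lebesgue point of $\nabla u$ and $B_R(x_0)\subset\Omega$.
\end{lemma}

\begin{proof}
For given $R$ and $e$, write $q_j(x):=\fint_{B_r(x)}D_{\theta re}u\,dy$ with $r=\theta^jR$. Let $U\Subset\Omega$ be open and $0<R<\dist(U,\R^n\setminus\Omega)$. By hypothesis,
\[
|q_j(x)|\le G(x):=c\,E(u/R;B_R(x))+c\,I^{|\mu|}_{2s-1}(x,R)\qquad\text{for }x\in U.
\]
The first term of $G$ is bounded on $U$. The second is integrable, since
\[
\int_{\R^n}I^{|\mu|}_{2s-1}(x,R)\,dx=|B_1|\,|\mu|(\R^n)\int_0^Rt^{2s-2}\,dt<\infty.
\]
As $q_j\to\partial_eu$ in the sense of distributions, we obtain $|\langle\partial_eu,\psi\rangle|\le\int G|\psi|\,dx$ for all $\psi\in C_c^\infty(U)$. By the duality of $L^1$ and $L^\infty$ for the measure $G\,dx$, the distribution $\partial_eu$ is a function on $U$ that is bounded by $G$. Hence $u\in W^{1,1}_{\loc}(\Omega)$.

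Now let $x_0$ be a Lebesgue point of $\nabla u$ and $B_R(x_0)\subset\Omega$. Since
\[
q_j(x_0)=\int_0^1\fint_{B_r(x_0+t\theta re)}\partial_eu\,dy\,dt,
\]
we have
\[
|q_j(x_0)-e\cdot\nabla u(x_0)|\le2^n\fint_{B_{2r}(x_0)}|\nabla u-\nabla u(x_0)|\,dy\to0\qquad\text{as }j\to\infty.
\]
We let $j\to\infty$ in \eqref{eq:quot} and take the supremum over $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $u_m$, $\mu_m$ and $g_m$ be as in Definition \ref{def:sola}, and fix $B_R(x_0)\subset\Omega$, $e$ and $r=\theta^jR$. By Proposition \ref{prop:main}, the pair $u_m,\mu_m$ satisfies \eqref{eq:quot}. Since $\Omega$ is bounded and $u_m-u=g_m-g$ outside $\Omega$, conditions (a) and (c) give $u_m\to u$ in $L^1_{2s}(\R^n)$. Thus the left-hand side of \eqref{eq:quot} and the excess term converge as $m\to\infty$.

By (b), the masses $|\mu_m|(B_R(x_0))$ are bounded, and
\[
\limsup_{m\to\infty}|\mu_m|(B_t(x_0))\le|\mu|(B_t(x_0))
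\]
for all but countably many $t$. Fatou's lemma on $[r,R]$ now shows that $u$ and $\mu$ satisfy \eqref{eq:quot}. Lemma \ref{lem:grad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rn}]
Proposition \ref{prop:main} applies to $u$ in every ball. By Lemma \ref{lem:grad}, $u\in W^{1,1}_{\loc}(\R^n)$, and \eqref{eq:pot} holds at each Lebesgue point $x_0$ of $\nabla u$ for all $R>0$. H\"older's inequality and Fubini's theorem give
\[
E(u/R;B_R(x_0))\le cR^{-1-n/2}\|u\|_{L^2(\R^n)},\qquad I^{|\mu|}_{2s-1}(x_0,R)\le\frac{I^{|\mu|}_{2s-1}(x_0)}{n-2s+1}.
\]
Since $n-2s+1\ge1$, the theorem follows by letting $R\to\infty$.
\end{proof}

\end{document}
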